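\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\dec}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\colim}{colim}

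\title{On Infinite Products in Ultimate Lower $L$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that ultimate lower $L$-theory, unlike non-connective algebraic $K$-theory, does not commute with infinite products of additive categories. We give a sequence of finitely generated commutative $\Q$-algebras with involution whose ultimate lower $L$-spectra are contractible, although that of the product of their module categories is rationally non-trivial. A second sequence shows that the product theorem also fails at the prime $2$. As an application, bounded $L$-theory over a free group is not determined by the $L$-spectrum of the coefficient ring. Finally we show that no extension of $L$-theory to categories with non-trivial negative $K$-groups both satisfies excision and commutes with countable products.
\end{abstract}

\maketitle
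\tableofcontents

\section{Introduction}

\subsection{Motivation}
Many proofs of the integral Novikov conjecture begin by identifying the controlled $K$- or $L$-theory of a space with its locally finite homology. Already for a discrete space this requires that the theory commutes with infinite products of additive categories. For non-connective algebraic $K$-theory this is a theorem of Carlsson \cite{Carlsson}, of which Kasprowski and Winges have given a second proof \cite{KW}. It holds for all families of categories.

The counterpart of non-connective $K$-theory in surgery is Ranicki's ultimate lower $L$-theory $\LL=L^{\dec{-\infty}}$, see \cite{RanickiLower}. This is the theory that appears in the Farrell--Jones conjecture; for its generalisation to Poincar\'e categories see \cite{CDH}. Every family $(\cA_i)_{i\in I}$ of additive categories with involution has a \emph{product map}
\[ \Phi\colon \LL\Big(\prod_{i\in I}\cA_i\Big)\longrightarrow \prod_{i\in I}\LL(\cA_i). \]
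By work of Carlsson and Pedersen \cite{CP}, $\Phi$ is an equivalence under the hypothesis
\begin{equation}\label{hyp}\tag{$*$}
\text{there is a $j_0$ such that $K_j(\cA_i)=0$ for all $j\leq j_0$ and all $i\in I$.}
\end{equation}
For this reason the $L$-theoretic results of \cite{CP}, and of later work such as \cite{Bartels,RTY}, assume that the very negative $K$-groups of the coefficients vanish. The corresponding $K$-theoretic results need no such assumption.

This leaves two questions. Does the product theorem hold without \eqref{hyp}? If not, is there another way of passing to the decoration $-\infty$ for which it does? We answer both in the negative.

Let us comment on earlier work. It is well understood that \eqref{hyp} serves to interchange a sequential colimit with a product, so one may well expect the first answer. We know, however, of no published counterexample and of no result on the second question. Several of our ingredients are known. Excision for stabilised Witt groups is due to Karoubi \cite{Karoubi06}. The use of the antipodal map to bound orders of quadratic forms from below goes back to Dai, Lam and Peng \cite{DLP}. For the comparison of Witt groups with equivariant vector bundles see \cite{Karoubi80,KSW}. The factor $2$ in the suspension map for the $L$-theory of $C^*$-algebras, on which Theorem B rests, is taken from Land and Nikolaus \cite[Section 4.1]{LN}.

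\subsection{Statement of results}
We write $\Proj(R)$ for the category of finitely generated projective modules over a ring $R$. All our examples come from the algebra
\[ \Q[x_0,y_0,\dots,x_n,y_n]\Big/\Big(x_0y_0,\ \dots,\ x_ny_n,\ 1-\sum_{i=0}^n(x_i+y_i)\Big) \]
of piecewise polynomial functions on the boundary of the $(n+1)$-dimensional cross-polytope. We call it $P_n$ when it carries the involution which interchanges $x_i$ and $y_i$, and $Q_n$ when it carries the trivial involution.

Our first theorem shows that $\Phi$ need not be injective on homotopy groups, even rationally.

\begin{ThmA}
The spectrum $\LL(P_n)$ is contractible for every $n\geq 0$, whereas
\[ \dim_\Q\ \LL_0\Big(\prod_{n\geq 0}\Proj(P_n)\Big)\otimes\Q\ =\ 2^{\aleph_0}. \]
\end{ThmA}

The trivial involution gives the failure of surjectivity, and it also settles what happens at each prime.

\begin{ThmB}
For the family $(\Proj(Q_{4m}))_{m\geq 1}$ the cokernel of $\pi_0(\Phi)$ has rank $2^{\aleph_0}$, and $\Phi$ is not an equivalence modulo $2$. For every family, $\Phi$ is an equivalence modulo every odd prime.
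\end{ThmB}

Next we turn to controlled algebra. Let $F_2$ be the free group of rank two with its word metric, and let $\cC(F_2;R)$ be the bounded category over $F_2$ with coefficients in $\Proj(R)$.

\begin{ThmC}
There is a countable commutative $\Q$-algebra with involution $R$ and a homomorphism $R\to\Q$ such that $\LL(R)\to\LL(\Q)$ is an equivalence, but the kernel of
\[ \LL_1(\cC(F_2;R))\longrightarrow \LL_1(\cC(F_2;\Q)) \]
has uncountable rank.
\end{ThmC}

In particular $\LL_*(\cC(F_2;R))$ cannot be identified, naturally in $R$, with the locally finite homology of the Cayley tree with coefficients in $\LL(R)$. This concerns only the non-equivariant theory. It is not a counterexample to the Novikov or Farrell--Jones conjecture.

Our last theorem says that no change of definition removes the problem. Here $L^{\dec{0}}$ is projective $L$-theory.

\begin{ThmD}
There is no functor $E_*$ from additive categories with involution to graded abelian groups, equipped with a natural transformation $L^{\dec{0}}_*\to E_*$, which has all of the following properties.
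\begin{enumerate}
\item The map $L^{\dec{0}}_*(\cA)\to E_*(\cA)$ is an isomorphism whenever $K_j(\cA)=0$ for all $j<0$.
\item The groups $E_*(\Proj(-))$ fit into a long exact Mayer--Vietoris sequence for every Milnor square of finitely generated commutative $\Q$-algebras with involution.
\item The map $E_0(\prod_i\cA_i)\to\prod_iE_0(\cA_i)$ is injective for every countable family.
\end{enumerate}
\end{ThmD}

Projective $L$-theory satisfies (1) and (3), and $\LL$ satisfies (1) and (2).

\subsection{Organisation of the paper}
Section \ref{prelims} collects what we need about lower $L$-theory, including excision and a criterion for the product map to be an equivalence. Theorem A is proved in Section \ref{construction}. In Section \ref{two} we compute all lower $L$-groups of the $C^*$-algebras $C(S^{4m})$ and deduce Theorem B. Section \ref{applications} contains the proof of Theorem C, and Section \ref{nogo} that of Theorem D.

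\section{Preliminaries about lower $L$-theory}\label{prelims}

\subsection{Decorations}
For a small additive category with involution $\cA$ we write $L(\cA)$ for its $4$-periodic quadratic $L$-spectrum and $\cA^\natural$ for its idempotent completion.

Let $X$ be a metric space with finite balls. The objects of the \emph{bounded category} $\cC(X;\cA)$ are families $(A_x)_{x\in X}$ of objects of $\cA$. A morphism is a matrix $(f_{y,x}\colon A_x\to B_y)$ of finite \emph{propagation}, which means that for some $r$ we have $f_{y,x}=0$ whenever $d(x,y)>r$. The involution dualises objects pointwise and transposes matrices.

Put $\cC_k\cA=\cC(\Z^k;\cA)$. There are natural equivalences $L((\cC_k\cA)^\natural)\simeq\Omega L(\cC_{k+1}\cA)$. One sets $L^{\dec{-k}}(\cA)=\Omega^kL((\cC_k\cA)^\natural)$ for $k\geq0$ and defines $\LL(\cA)$ as the colimit of
\begin{equation}\label{tower}
L(\cA)\to L(\cA^\natural)\simeq\Omega L(\cC_1\cA)\to\Omega L((\cC_1\cA)^\natural)\simeq\Omega^2L(\cC_2\cA)\to\cdots.
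\end{equation}
For these constructions and the following standard facts we refer to \cite{RanickiLower} and \cite[Section 4]{CP}.

\begin{Prop}\label{standard}
Lower $L$-theory has the following properties.
\begin{enumerate}
\item For $k\geq1$ there is a natural exact Rothenberg sequence
\[ \cdots\to L_i^{\dec{-k+1}}(\cA)\to L_i^{\dec{-k}}(\cA)\to\hat H^i(C_2;K_{-k}(\cA))\to L_{i-1}^{\dec{-k+1}}(\cA)\to\cdots. \]
In particular $L^{\dec{0}}(\cA)\to\LL(\cA)$ is an equivalence after inverting $2$. It is an equivalence if all negative $K$-groups of $\cA$ vanish.
\item The functor $\LL$ commutes with finite products and filtered colimits, and it sends $\cA\to\cA^\natural$ to an equivalence.
\item The functor $\LL$ sends Karoubi filtrations compatible with the involution to fibre sequences. It vanishes on categories with an Eilenberg swindle compatible with the involution, such as $\cC(\N;\cA)$. There is a natural isomorphism $\LL_{i+1}(\cC(\Z;\cA))\cong\LL_i(\cA)$.
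\end{enumerate}
\end{Prop}

For a ring with involution $R$ we write $L(R)=L(\Proj(R))$, and likewise for the other decorations. If $2$ is invertible in $R$, then $L_0(R)$ is the Witt group of non-singular hermitian forms on finitely generated projective modules.

\begin{Lemma}\label{hyperbolic}
Suppose that $\cA=\cA_+\times\cA_-$ and that the involution interchanges the two factors. Then $L(\cA)$, all $L^{\dec{-k}}(\cA)$, and $\LL(\cA)$ are contractible.
\end{Lemma}
\begin{proof}
Let $(C,\psi)$ be a quadratic Poincar\'e complex and write $C=C_+\oplus C_-$. There are no non-zero maps from the dual of $C_+$ to $C_+$, so the projection $C\to C_+$ sends $\psi$ to zero. Poincar\'e duality identifies the dual of $C_+$ with $C_-$, so this projection is a null-cobordism. The same argument applies to each $(\cC_k\cA)^\natural$.
\end{proof}

\subsection{The product map}
The next proposition contains the argument of Carlsson and Pedersen.

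\begin{Prop}\label{finite}
For every $k\geq0$ the functor $L^{\dec{-k}}$ commutes with products. Hence $\pi_n(\Phi)$ is the canonical map
\[ \colim_k\ \prod_iL_n^{\dec{-k}}(\cA_i)\longrightarrow\prod_i\ \colim_k L_n^{\dec{-k}}(\cA_i). \]
\end{Prop}
\begin{proof}
Idempotent completion commutes with products. For $n\geq0$ the group $L_n(\cA^\natural)$ consists of quadratic Poincar\'e complexes concentrated in degrees $0,\dots,n$, modulo cobordisms concentrated in degrees $0,\dots,n+1$. Such a complex or cobordism in a product category is simply a family of complexes or cobordisms in the factors. By periodicity this proves the case $k=0$.

Negative $K$-groups commute with products by \cite{Carlsson,KW}, and so does Tate cohomology of $C_2$. The general case now follows by induction from the Rothenberg sequences and the five lemma.
\end{proof}

It is easy to read off exactly what is needed in place of \eqref{hyp}.

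\begin{Cor}\label{criterion}
Fix $n$, and write $M_{i,k}=L_n^{\dec{-k}}(\cA_i)$ and $M_i=\LL_n(\cA_i)$.
\begin{enumerate}
\item The map $\pi_n(\Phi)$ is surjective if and only if there is a $k$ such that $M_{i,k}\to M_i$ is surjective for all but finitely many $i$.
\item The map $\pi_n(\Phi)$ is injective if and only if for every $k$ there is an $l\geq k$ such that $M_{i,k}\to M_{i,l}$ and $M_{i,k}\to M_i$ have the same kernel for all but finitely many $i$.
\item The map $\Phi$ is an equivalence modulo every odd prime $p$.
\end{enumerate}
\end{Cor}
\begin{proof}
The conditions in (1) and (2) are sufficient, since finitely many exceptional coordinates can be dealt with at a later stage of the colimit.

Suppose that the condition in (1) fails. Choose distinct indices $i_k$ and elements of $M_{i_k}$ which do not lift to $M_{i_k,k}$. Extended by zero, they form a family which lifts to no finite stage.

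Suppose that the condition in (2) fails for $k$. Choose distinct indices $i_l$ for $l\geq k$, and elements of $M_{i_l,k}$ which vanish in $M_{i_l}$ but not in $M_{i_l,l}$. They define a non-zero element of the kernel of $\pi_n(\Phi)$.

For (3), note that $L^{\dec{0}}/p\to\LL/p$ is an equivalence and that reduction modulo $p$ commutes with products of spectra.
\end{proof}

\subsection{Excision}
By a \emph{Milnor square} we mean a pullback square
\begin{equation}\label{milnor}
\vcenter{\xymatrix{R\ar[r]\ar[d]&S\ar[d]\\T\ar[r]&U}}
\end{equation}
of unital $\Q$-algebras with involution in which $S\to U$ is surjective. We use the following theorem of Ranicki \cite[6.3.1]{RanickiExact}, in the form given in \cite[Section 4.1]{LN}.

\begin{Thm}\label{ranicki}
Given a Milnor square, let $Z\subseteq K_0(U)$ be the image of $K_0(S)\oplus K_0(T)$, and let $L^Z(U)$ be the $L$-spectrum of the projective modules with class in $Z$. Then
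\[ \xymatrix{L(R)\ar[r]\ar[d]&L(S)\ar[d]\\L(T)\ar[r]&L^Z(U)} \]
is cartesian. The homotopy groups of the cofibre of $L^Z(U)\to L(U)$ are the Tate cohomology groups of $C_2$ with coefficients in $K_0(U)/Z$.
\end{Thm}

The following consequence is known, compare \cite{Karoubi06}. We include a proof for the model \eqref{tower}.

\begin{Cor}\label{excision}
The functor $\LL$ sends Milnor squares to cartesian squares.
\end{Cor}
\begin{proof}
Fix $k$, and let $\mathcal R,\mathcal S,\mathcal T,\cU$ be obtained by applying $\cC_k$ to the categories of finitely generated based free modules over the rings in \eqref{milnor}. All four categories have the same objects, namely the rank functions $d\colon\Z^k\to\N$. For each $d$ the four endomorphism rings form a Milnor square, as one checks on matrix entries.

The idempotent completion of each category is the filtered union over $d$ of the categories of finitely generated projective modules over these rings. Let $\cU'\subseteq\cU^\natural$ consist of the objects whose class lies in the image of $K_0(\mathcal S^\natural)\oplus K_0(\mathcal T^\natural)$. Passing to the colimit over $d$ in Theorem \ref{ranicki}, we find that $L$ sends the square $(\mathcal R^\natural,\mathcal S^\natural,\mathcal T^\natural,\cU')$ to a cartesian square.

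Since $\cU\subseteq\cU'$, the map from $(\mathcal R,\mathcal S,\mathcal T,\cU)$ to its idempotent completion factors through this square. By \eqref{tower}, the square of $\LL$-spectra of \eqref{milnor} is therefore a sequential colimit of cartesian squares.
\end{proof}

\section{Construction of the examples}\label{construction}

In this section we prove Theorem A. Excision will show that $\LL(P_n)$ vanishes, and topological $K$-theory will show that the unit form has large order in $L_0(P_n)$.

\subsection{Piecewise polynomial functions}
Let $X$ be a finite simplicial complex. Its face ring $\Q[X]$ is the polynomial ring in variables $t_v$, one for each vertex, modulo the monomials whose support is not a simplex. Put $s=\sum_vt_v$ and
\[ \Q^X=\Q[X]/(1-s). \]
For a simplex this is a polynomial ring, and for the empty complex it is the zero ring. A simplicial involution of $X$ induces an involution of $\Q^X$.

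\begin{Lemma}\label{gluing}
If $X$ is the union of subcomplexes $X'$ and $X''$, then
\[ \Q^X\cong\Q^{X'}\times_{\Q^{X'\cap X''}}\Q^{X''}, \]
and all restriction maps are surjective.
\end{Lemma}
\begin{proof}
The monomial bases show that
\[ 0\to\Q[X]\to\Q[X']\oplus\Q[X'']\to\Q[X'\cap X'']\to0 \]
is exact. Multiplication by $1-s$ is injective on each term, because it preserves the homogeneous part of lowest degree. So the sequence stays exact modulo $1-s$.
\end{proof}

We state the vanishing result so that it also applies in the proof of Theorem D.

\begin{Prop}\label{vanishing}
Let $E_*$ satisfy conditions \textup{(1)} and \textup{(2)} of Theorem D. Let $X$ be a finite simplicial complex with an involution $\tau$ such that every simplex is disjoint from its image. Then $E_*(\Proj(\Q^X))=0$. In particular $\LL(\Q^X)$ is contractible.
\end{Prop}
\begin{proof}
We argue by induction on the number of simplices. The empty complex is covered by (1). Otherwise choose a maximal simplex $\sigma$. Let $X'$ be obtained from $X$ by removing the interiors of $\sigma$ and $\tau\sigma$, and let $X''=\sigma\sqcup\tau\sigma$.

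The ring $\Q^{X''}$ is a product of two polynomial rings which are interchanged by the involution. It is regular noetherian, so its negative $K$-groups vanish. By (1) and Lemma \ref{hyperbolic} its $E$-groups vanish. The $E$-groups for $X'$ and $X'\cap X''$ vanish by induction. Now apply (2) to the square of Lemma \ref{gluing}.

The functor $\LL_*$ satisfies (1) by Proposition \ref{standard} and (2) by Corollary \ref{excision}.
\end{proof}

From now on we regard
\[ S^n=\{t\in\R^{n+1}:|t_0|+\dots+|t_n|=1\} \]
as a simplicial complex whose vertices are the standard basis vectors and their negatives. Its barycentric coordinates are $x_i=\max(t_i,0)$ and $y_i=\max(-t_i,0)$. Thus $P_n$ is $\Q^{S^n}$ with the antipodal involution, and $Q_n$ is $\Q^{S^n}$ with the trivial one. No simplex contains two opposite vertices, so Proposition \ref{vanishing} applies to $P_n$.

\subsection{The order of the unit form}
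Let $\lambda$ be the complexified tautological line bundle on $\R P^n$. By \cite[Theorem 7.3]{Adams} the group $\wt K^0(\R P^n)$ is cyclic of order $2^{\lfloor n/2\rfloor}$ and is generated by $1-\lambda$.

\begin{Prop}\label{order}
There is a homomorphism $L_0(P_n)\to\wt K^0(\R P^n)$ which sends the unit form $\langle1\rangle$ to $1-\lambda$. In particular it is surjective.
\end{Prop}
\begin{proof}
Give the ring $C(S^n)$ of continuous complex functions the involution $\bar f(t)=\overline{f(-t)}$. The evident map $P_n\to C(S^n)$ preserves involutions, so it suffices to define the homomorphism on the Witt group of $C(S^n)$.

By Swan's theorem, a non-singular hermitian form over this ring consists of a complex vector bundle $V$ on $S^n$ and a continuous family of non-degenerate sesquilinear pairings
\[ b_t\colon V_{-t}\times V_t\to\C\qquad\text{with}\qquad b_{-t}(v,u)=\overline{b_t(u,v)}. \]
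Choose a hermitian metric on $V$ and write $b_t(u,v)=\langle u,T_tv\rangle$. Then $T_t\colon V_t\to V_{-t}$ is invertible and $T_{-t}=T_t^*$. The unitary parts $U_t=T_t(T_t^*T_t)^{-1/2}$ therefore satisfy $U_{-t}=U_t^{-1}$. They lift the antipodal action to $V$, and we obtain a quotient bundle $V_b$ on $\R P^n$.

The space of metrics is convex, so the isomorphism class of $V_b$ depends only on the isometry class of $b$. The construction is additive, it sends $\langle1\rangle$ to the trivial line bundle, and $V_{-b}\cong V_b\otimes\lambda$.

A hyperbolic form $b$ is isometric to $-b$ via $\mathrm{diag}(1,-1)$. For such a form we thus have $(1-\lambda)[V_b]=0$. Hence $b\mapsto(1-\lambda)[V_b]$ is well defined on the Witt group.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion is contained in Proposition \ref{vanishing}. Put $\cP=\prod_n\Proj(P_n)$. By Propositions \ref{standard} and \ref{finite},
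\[ \LL_0(\cP)\otimes\Q\ \cong\ L_0^{\dec{0}}(\cP)\otimes\Q\ \cong\ \Big(\prod_nL_0(P_n)\Big)\otimes\Q. \]
Each $L_0(P_n)$ is countable, so the dimension is at most $2^{\aleph_0}$. By Proposition \ref{order}, $\prod_nL_0(P_n)$ maps onto $\prod_n\Z/2^{\lfloor n/2\rfloor}$. This group contains the $2$-adic integers, which have rank $2^{\aleph_0}$.
\end{proof}

\begin{Rmk}
The ring $P_n$ has Krull dimension $n$. Among commutative noetherian rings unbounded dimension cannot be avoided, because a bound on the dimension implies \eqref{hyp} by \cite{KST}.
\end{Rmk}

\section{The product map at the prime $2$}\label{two}

In this section $C(S^n)$ carries complex conjugation as its involution. We first compute its $L$-groups with all decorations and then compare with $Q_n$.

\subsection{Lower $L$-theory of spheres}
We use two known results.
\begin{itemize}
\item For unital complex $C^*$-algebras $A$ there is a natural isomorphism $L_i(A)\cong K_i^{\mathrm{top}}(A)$. See \cite{Karoubi80,Miller,Rosenberg}.
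\item For $j\leq0$ the functor $X\mapsto K_j(C(X))$ on compact Hausdorff spaces is homotopy invariant. This is due to Corti\~nas and Thom \cite{CT}.
\end{itemize}
Together with the Rothenberg sequences they show that, for a closed disc $D$, the map $\C\to C(D)$ induces an equivalence on every $L^{\dec{-k}}$ and on $\LL$.

Let $\wt L(n)$ be the cofibre of $L(\C)\to L(C(S^n))$. Define $\wt L^{\dec{-k}}(n)$, $\wt\LL(n)$ and the groups $\wt K_{-k}(n)$ in the same way. Evaluation at a point exhibits these as direct summands, so there are reduced Rothenberg sequences. The group $\pi_i\wt L(n)$ is infinite cyclic if $i+n$ is even and zero otherwise.

For $n\geq1$ the hemispheres $D_\pm=\{t\in S^n:\pm t_n\geq0\}$ give a Milnor square
\begin{equation}\label{hemispheres}
\vcenter{\xymatrix{C(S^n)\ar[r]\ar[d]&C(D_+)\ar[d]\\C(D_-)\ar[r]&C(S^{n-1}).}}
\end{equation}
Bass' Mayer--Vietoris sequence gives $\wt K_{-k}(n)\cong\wt K_{-k+1}(n-1)$ for $k\geq1$. Since $C(S^0)$ has no negative $K$-groups, we obtain for $k\geq1$
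\begin{equation}\label{negativeK}
\wt K_{-k}(n)\cong\begin{cases}\Z&\text{if $k\leq n$ and $n-k$ is even,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{Prop}\label{index}
The group $\pi_i\wt\LL(n)$ is infinite cyclic if $i+n$ is even and zero otherwise. In the first case the map $\pi_i\wt L(n)\to\pi_i\wt\LL(n)$ is injective and its image has index $2^{\lceil n/2\rceil}$.
\end{Prop}
\begin{proof}
For $n=0$ both spectra are $L(\C)$. Let $n\geq1$. The reduced spectra of the hemispheres are contractible, so \eqref{hemispheres} yields a commutative square
\[ \xymatrix{\Sigma\wt L(n)\ar[r]^-\theta\ar[d]&\wt L(n-1)\ar[d]\\ \Sigma\wt\LL(n)\ar[r]^-\simeq&\wt\LL(n-1).} \]
The lower map is an equivalence by Corollary \ref{excision}.

We determine $\theta$ as in \cite[Section 4.1]{LN}. By Theorem \ref{ranicki}, the homotopy groups of its cofibre are the Tate cohomology groups of $\wt K^0(S^{n-1})$. For even $n$ they vanish, and $\theta$ is an equivalence. For odd $n$ they are $\Z/2$ in degrees of one parity and zero in degrees of the other. In this case the source and target of $\theta$ have homotopy groups $\Z$ in even degrees and zero in odd degrees. So $\theta$ must be multiplication by $\pm2$ in every even degree.

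There are $\lceil n/2\rceil$ odd numbers among $1,\dots,n$, and the claim follows by induction.
\end{proof}

\begin{Cor}\label{decorations}
Let $m\geq1$ and $k\geq0$. For odd $i$ we have $\pi_i\wt L^{\dec{-k}}(4m)=0$. For even $i$ the map
\[ \pi_i\wt L^{\dec{-k}}(4m)\longrightarrow\pi_i\wt\LL(4m)\cong\Z \]
is injective with image $2^{\max(2m-\lfloor k/2\rfloor,\,0)}\Z$.
\end{Cor}
\begin{proof}
Fix an even $i$ and call the image $I_k$. By Proposition \ref{index} we have $I_0=2^{2m}\Z$, and the union of the $I_k$ is $\Z$.

By \eqref{negativeK}, the map $\wt L^{\dec{-k+1}}(4m)\to\wt L^{\dec{-k}}(4m)$ is an equivalence unless $k$ is one of the $2m$ numbers $2,4,\dots,4m$. For these $k$ the Tate groups in the Rothenberg sequence are $\Z/2$ in one parity and zero in the other. Thus $[I_k:I_{k-1}]\leq2$. The product of these $2m$ indices is $2^{2m}$, so each of them equals $2$. This gives the formula for $I_k$.

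It also shows, for these $k$, that the Tate groups are concentrated in even degrees and that $\pi_i\wt L^{\dec{-k}}(4m)$ maps onto them for every even $i$. The Rothenberg sequence therefore breaks up into isomorphisms in odd degrees and, in even degrees, short exact sequences
\[ 0\to\pi_i\wt L^{\dec{-k+1}}(4m)\to\pi_i\wt L^{\dec{-k}}(4m)\to\Z/2\to0. \]
Here the quotient $\Z/2$ maps isomorphically to $I_k/I_{k-1}$. Vanishing in odd degrees and injectivity in even degrees follow by induction on $k$.
\end{proof}

\subsection{The proof of Theorem B}
Elements of $Q_n$ are real-valued functions, so $Q_n\to C(S^n)$ preserves involutions.

\begin{Lemma}\label{onto}
The map $\LL_{-n}(Q_n)\to\pi_{-n}\wt\LL(n)$ is surjective.
\end{Lemma}
\begin{proof}
For $n=0$, the unit form on one factor of $Q_0=\Q\times\Q$ maps to a generator. For $n\geq1$ the hemispheres are subcomplexes, so Lemma \ref{gluing} gives a Milnor square which maps to \eqref{hemispheres}. The Mayer--Vietoris boundary maps of Corollary \ref{excision} form a commutative square
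\[ \xymatrix{\LL_{-n+1}(Q_{n-1})\ar[r]^-\partial\ar[d]&\LL_{-n}(Q_n)\ar[d]\\ \pi_{-n+1}\wt\LL(n-1)\ar[r]^-\partial_-\cong&\pi_{-n}\wt\LL(n),} \]
and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem B]
The statement about odd primes is Corollary \ref{criterion}(3). Let $F_Q$ and $F_C$ be the cofibres of the product maps for the families $(\Proj(Q_{4m}))_m$ and $(\Proj(C(S^{4m})))_m$.

We compute $F_C$ by Proposition \ref{finite}. The summands coming from $\C$ do not depend on the decoration, so they contribute nothing. By Corollary \ref{decorations} the product map is injective on all homotopy groups, and
\[ \pi_0F_C\ \cong\ G:=\Big(\prod_{m\geq1}\Z\Big)\Big/N,\qquad\text{where}\qquad N=\bigcup_{r\geq0}\ \prod_{m\geq1}2^{\max(2m-r,\,0)}\Z. \]
If a non-zero multiple of a sequence lies in $N$, then so does the sequence. Thus $G$ is torsion free. Moreover $G/2\cong\prod_m\F_2/\bigoplus_m\F_2$ has cardinality $2^{\aleph_0}$. Hence $G$ has rank $2^{\aleph_0}$ and is not $2$-divisible.

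By Lemma \ref{onto} and $4$-periodicity, the composite
\[ \prod_m\LL_0(Q_{4m})\longrightarrow\pi_0F_Q\longrightarrow\pi_0F_C\cong G \]
is surjective. So the cokernel of $\pi_0(\Phi)$ maps onto $G$. This cokernel is a quotient of a countable product of countable groups, and so its rank is exactly $2^{\aleph_0}$. Finally $\pi_0F_Q$ is not $2$-divisible, so $F_Q/2$ is not contractible.
\end{proof}

\section{Applications}\label{applications}

\subsection{Constant families}
In controlled algebra one usually fixes a single coefficient ring. Given a sequence $(R_n)$ of unital $\Q$-algebras with involution, let $R=\Q\oplus\bigoplus_nR_n$ be the unitalisation of their direct sum. Each $R_n$ is a direct factor of $R$. Hence the family $(\Proj(R_n))_n$ is a retract of the constant family $(\Proj(R))_n$, and the same holds for their product maps. Applying this to $R_n=P_n\times Q_{4n}$ gives the following.

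\begin{Cor}
There is a countable commutative $\Q$-algebra with involution $R$ for which the map $\LL_0(\prod_\N\Proj(R))\to\prod_\N\LL_0(R)$ is rationally neither injective nor surjective.
\end{Cor}

\subsection{Bounded $L$-theory of a free group}
The Cayley tree of $F_2$ contains infinitely many disjoint lines, and through them the bounded category sees infinite products.

\begin{Prop}\label{tree}
For every additive category with involution $\cA$ there is a natural split injection
\[ \LL_{i}\Big(\prod_\N\cA\Big)\longrightarrow\LL_{i+1}(\cC(F_2;\cA)). \]
\end{Prop}
\begin{proof}
Write $F_2=\langle a,b\rangle$, with metric $d(g,h)=|g^{-1}h|$, and put $\Pi=\prod_\N\cA$. An object of $\cC(\Z;\Pi)$ is a family $(A_{t,n})$ with $t\in\Z$ and $n\in\N$. Placing $A_{t,n}$ at $b^na^t$, and zero elsewhere, defines a functor
\[ J\colon\cC(\Z;\Pi)\longrightarrow\cC(F_2;\cA) \]
which preserves propagation and the involution.

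Let $\cC_-\subseteq\cC(\Z;\Pi)$ be the full subcategory of objects which vanish for all sufficiently large $t$. It defines a Karoubi filtration and is equivalent to $\cC(\N;\Pi)$. By Proposition \ref{standard}(3) the quotient functor $q\colon\cC(\Z;\Pi)\to\cC(\Z;\Pi)/\cC_-$ induces an equivalence on $\LL$. We shall factor $q$ through $J$.

Let $H_n\subseteq F_2$ be the set of reduced words which begin with $b^na$. These sets are pairwise disjoint. For $g\in H_n$ put $t(g)=|g|-n$. This is the distance from $g$ to the complement of $H_n$. The function $t$ is $1$-Lipschitz on $H_n$ and has finite fibres there. For an object $A$ of $\cC(F_2;\cA)$ put
\[ \rho(A)_{t,n}=\bigoplus_{g\in H_n,\ t(g)=t}A_g. \]
For a morphism $f$, let $\rho(f)$ consist of those entries $f_{h,g}$ for which $g$ and $h$ lie in the same $H_n$. Its propagation is at most that of $f$.

If $f$ and $f'$ are composable and have propagation at most $r$, then the non-zero entries of $\rho(f'f)-\rho(f')\rho(f)$ start at points with $t\leq r$. So this difference factors through an object of $\cC_-$. Thus $\rho$ defines a functor $\cC(F_2;\cA)\to\cC(\Z;\Pi)/\cC_-$, and it is compatible with the involutions.

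The composite $\rho J$ discards the part of an object with $t\leq0$. It is therefore isomorphic to $q$, compatibly with the involutions. Hence $J$ is split injective on $\LL_*$. Finally $\LL_{i+1}(\cC(\Z;\Pi))\cong\LL_i(\Pi)$ by Proposition \ref{standard}(3).
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $R=\Q\oplus\bigoplus_nP_n$ with its augmentation to $\Q$. This ring is the filtered union of the subrings $\Q\times P_0\times\dots\times P_m$. By Theorem A and Proposition \ref{standard}(2), the augmentation induces an equivalence on $\LL$.

The category $\cP=\prod_n\Proj(P_n)$ is a retract of $\prod_\N\Proj(R)$, and the augmentation sends it to zero. By Proposition \ref{tree}, the group $\LL_0(\cP)$ therefore embeds into the kernel of $\LL_1(\cC(F_2;R))\to\LL_1(\cC(F_2;\Q))$. It has rank $2^{\aleph_0}$ by Theorem A.
\end{proof}

\section{Excision versus products}\label{nogo}

Condition (1) of Theorem D says nothing directly about a category with non-trivial negative $K$-groups. We therefore first show that these groups can be killed without changing $\LL$. The construction imitates the smash product with the infinite sign sphere in $C_2$-equivariant homotopy theory.

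\begin{Prop}\label{killing}
Every additive category with involution $\cA$ admits a functor $\cA\to\cB$ of additive categories with involution such that $\LL(\cA)\to\LL(\cB)$ is an equivalence and $K_j(\cB)=0$ for all $j<0$.
\end{Prop}
\begin{proof}
Let $\cC^\sigma\cA$ be the category $\cC(\Z;\cA)$ with its involution twisted by the reflection of $\Z$, that is,
\[ (A^*)_t=(A_{-t})^*\qquad\text{and}\qquad(f^*)_{s,t}=(f_{-t,-s})^*. \]
Placing an object at $0$ defines a functor $\iota\colon\cA\to\cC^\sigma\cA$ which preserves the involution. It is an equivalence onto the full subcategory of finitely supported objects, and this subcategory defines a Karoubi filtration.

A morphism of finite propagation has only finitely many non-zero entries between the positive and the negative half-line. So the quotient category is the product of the categories of germs at $+\infty$ and at $-\infty$. The twisted involution interchanges these two factors. By Lemma \ref{hyperbolic} and Proposition \ref{standard}(3), $\iota$ induces an equivalence on $\LL$.

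On the other hand, if we forget the involutions, then $\iota$ factors through $\cC(\N;\cA)$, which has an Eilenberg swindle. So $\iota$ induces zero on all $K$-groups. Both $\LL$ and $K_j$ commute with filtered colimits. Hence
\[ \cB=\colim\big(\cA\xrightarrow{\iota}\cC^\sigma\cA\xrightarrow{\iota}\cC^\sigma\cC^\sigma\cA\xrightarrow{\iota}\cdots\big) \]
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose that $E_*$ has all three properties, and let $\cP=\prod_n\Proj(P_n)$. By Proposition \ref{vanishing} we have $E_0(\Proj(P_n))=0$ for all $n$. Condition (3) then gives $E_0(\cP)=0$.

Choose $\cP\to\cB$ as in Proposition \ref{killing} and consider the commutative square
\[ \xymatrix{L_0^{\dec{0}}(\cP)\ar[r]\ar[d]&L_0^{\dec{0}}(\cB)\ar[d]^\cong\\E_0(\cP)\ar[r]&E_0(\cB).} \]
The right vertical map is an isomorphism by (1), so the upper map is zero. But by Proposition \ref{standard}(1) the upper map agrees rationally with the isomorphism $\LL_0(\cP)\to\LL_0(\cB)$. Hence $\LL_0(\cP)\otimes\Q=0$, which contradicts Theorem A.
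\end{proof}

\end{document}
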